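\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,xcolor}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{restatedA}{Theorem~\ref{thm:affine}}
\newtheorem*{restatedB}{Theorem~\ref{thm:wild}}

\newcommand{\defn}[1]{\emph{\color{blue!70!black}#1}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fac}{\operatorname{Fac}}
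\newcommand{\add}{\operatorname{add}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ind}{\operatorname{ind}}

\title{Green sequences in slow motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The No Gap Conjecture of Br\"ustle, Dupont, and P\'erotin asserts that the
lengths of the maximal green sequences of a quiver form an interval. It is
known for quivers of finite type and for acyclic quivers of affine type. We
prove it for every quiver of affine type, with or without oriented cycles. We
also prove it for every acyclic quiver, tame or wild, that has no Euclidean
full subquiver other than Kronecker quivers. In both cases, any two maximal
green sequences are connected by moves across squares and pentagons. The main
tool is a three-term decomposition resembling Thomas and Williams's recurrence for trim
lattices.
\end{abstract}

\maketitle

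\section{Introduction}

Let $Q$ be a finite quiver without loops or $2$-cycles. Frame it by adding a
frozen vertex $i'$ and an arrow $i\to i'$ for each vertex $i$. In a quiver
obtained from the framed quiver by mutations, an unfrozen vertex is
\defn{green} if it receives no arrow from a frozen vertex. Mutations at green
vertices orient the exchange graph of $Q$. A \defn{maximal green sequence} is
an oriented path from the framed quiver to a quiver with no green vertex. We
say that $Q$ has \defn{no gaps} if the lengths of its maximal green sequences
form an interval of integers. The \defn{No Gap Conjecture}
\cite[Conjecture 2.22]{BDP} asserts this property for every $Q$.

There is a local way to pass between sequences. Two green vertices joined by
at most one arrow span a square or a pentagon in the oriented exchange graph.
Its two sides are oriented paths, of lengths $2$ and $2$ or of lengths $2$ and
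$3$. A \defn{polygon move} replaces one side by the other inside a longer
path. We say that the maximal green sequences of $Q$ can be \defn{deformed in
slow motion} if any two are related by polygon moves. A move changes the
length by at most one, so in that case $Q$ has no gaps.

Two families with this property are already known.

\subsection{Motivation: finite type}
A quiver is of \defn{finite type} if it is mutation equivalent to a Dynkin
quiver. Its oriented exchange graph is then the Hasse diagram of a finite
lattice of torsion classes. Garver and McConville used this lattice to prove
the conjecture in type $A$ and for oriented cycles~\cite{GM}, and Hermes and
Igusa treated all of finite type.

\begin{theorem}[\cite{GM,HI}]\label{thm:finite}
The maximal green sequences of a quiver of finite type can be deformed in slow
motion.
\end{theorem}

\subsection{Motivation: Euclidean quivers}
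A \defn{Euclidean quiver} is an acyclic orientation of a diagram
$\widetilde A_m$, $\widetilde D_m$, or $\widetilde E_m$. We include the
Kronecker quiver $\widetilde A_1$. The lattice of torsion classes is now
infinite, and two green vertices may span an infinite polygon. Hermes and
Igusa dealt with this by cutting a sequence at a suitable intermediate cluster
and deforming the two halves separately.

\begin{theorem}[\cite{HI}]\label{thm:HI}
The maximal green sequences of a Euclidean quiver can be deformed in slow
motion.
\end{theorem}

\subsection{Unification: affine type}
A quiver is of \defn{affine type} if it is mutation equivalent to a Euclidean
quiver. Theorem~\ref{thm:finite} covers whole mutation classes, whereas
Theorem~\ref{thm:HI} covers only their acyclic members. The difference
matters, since mutation changes the orientation of the exchange graph and
hence the set of maximal green sequences. Our main theorem removes the
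restriction.

\begin{theorem}\label{thm:affine}
The maximal green sequences of any quiver of affine type can be deformed in
slow motion. In particular, such a quiver has no gaps.
\end{theorem}

The proof has a parallel in Thomas and Williams's study of trim lattices~\cite{TW}.
They represent a lattice element as a maximal orthogonal pair $(X,Y)$ of
vertex sets in a directed graph, the Galois graph. The label of a cover is the
unique vertex that passes from $Y$ to $X$~\cite[\S3.1]{TW}. A sink of the
graph always lies in $X$ or in $Y$, and this splits the lattice into two
intervals~\cite[\S3.3]{TW}.

We split the lattice instead at a vertex $M$ that is \emph{never} a label.
There is then a third part, where $M$ lies in neither $X$ nor $Y$, and every
maximal green sequence must cross it. In affine type we show that this part is
finite and connected, and that each of its elements is comparable to only
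finitely many elements of the lattice. We then cut and deform as Hermes and
Igusa do. The choice of $M$ and the proof of connectedness use only stability
inequalities, so they apply to algebras that are not hereditary.

\subsection{Beyond tame type}
A multiple arrow also produces vertices of the Galois graph that a maximal
green sequence must avoid. When these are the only obstacles, we can treat
wild quivers as well.

\begin{theorem}\label{thm:wild}
Let $Q$ be an acyclic quiver with no full subquiver of type $\widetilde A_m$
$(m\ge2)$, $\widetilde D_m$, or $\widetilde E_m$. Then its maximal green
sequences can be deformed in slow motion. In particular, $Q$ has no gaps.
\end{theorem}

There is no bound here on the number of multiple arrows or on their
multiplicities. Theorems~\ref{thm:affine} and~\ref{thm:wild} settle the
conjecture for these two classes only. We make no claim about arbitrary
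quivers, or about arbitrary acyclic ones.

\subsection{Organization}
Section~\ref{sec:torsion} recalls the facts we need about torsion classes and
polygons. Section~\ref{sec:recurrence} introduces the three-term decomposition
and proves a deformation theorem for a general class of algebras.
Section~\ref{sec:affine} shows that cluster-tilted algebras of affine type
belong to this class, which proves Theorem~\ref{thm:affine}.
Section~\ref{sec:wild} proves Theorem~\ref{thm:wild}.
Section~\ref{sec:examples} contains history and examples.

\section{Torsion Classes: Representations and Labellings}\label{sec:torsion}

{\bf Throughout, algebras and modules are finite-dimensional over $\CC$.}

\subsection{Galois graphs}
Let $A$ be an algebra with $n$ simple modules. A \defn{torsion class} is a
subcategory $\TT\subseteq\mod A$ closed under quotients and extensions. Write
$\TT^\perp$ for the modules receiving no nonzero map from $\TT$. Each module
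$X$ has a unique submodule $t_\TT X\in\TT$ with $X/t_\TT X\in\TT^\perp$. The
torsion classes form a lattice $\tors A$ under inclusion, with minimum
$\hat0=0$ and maximum $\hat1=\mod A$.

A \defn{brick} is a module with endomorphism ring $\CC$. The \defn{Galois
graph} of $A$ has the bricks as vertices, with an arrow $B\to B'$ between
distinct bricks when $\Hom(B,B')\ne0$. The bricks in $\TT$ and the bricks in
$\TT^\perp$ form a maximal orthogonal pair in this graph. The following is the
form that the representation and labelling of~\cite{TW} take for torsion
classes.

\begin{theorem}[{\cite{BCZ}, \cite[\S3]{DIRRT}}]\label{thm:labels}
Let $\TT\le\TT'$ be torsion classes.
\begin{enumerate}
\item A class $\Ss\in[\TT,\TT']$ is determined by the bricks in
$\Ss\cap\TT^\perp$.
\item If $\TT\lessdot\TT'$, then $\TT'\cap\TT^\perp$ contains exactly one
brick $B$, and all its modules are filtered by copies of $B$.
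\end{enumerate}
\end{theorem}

We call $B$ the \defn{label} of the cover. Every module in $\TT'$ is filtered
by $B$ and modules in $\TT$. Every proper quotient $X$ of $B$ lies in $\TT$,
because $X/t_\TT X$ is filtered by $B$ and has smaller dimension. The labels
along a chain are distinct.

\subsection{Functorially finite classes}
The \defn{functorially finite} torsion classes are those generated by support
$\tau$-tilting modules~\cite{AIR}. They include $\hat0$ and $\hat1$.

\begin{theorem}[{\cite{AIR}, \cite[Theorem 3.1]{DIJ}}]\label{thm:mutation}
A functorially finite class $\TT$ has exactly $n$ neighbours in the Hasse
diagram of $\tors A$, namely its mutations, and they are functorially finite.
If $\Ss<\TT$ is any torsion class, some neighbour satisfies
$\Ss\le\TT'\lessdot\TT$. The dual statement holds for $\Ss>\TT$.
\end{theorem}

A \defn{maximal green sequence} of $A$ is a finite chain of covers from
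$\hat0$ to $\hat1$. All its elements are functorially finite.

Let $V\cong\mathbb{R}^n$ be the space of real linear functions on dimension
vectors. The $g$-vectors of the $n$ indecomposable summands of the support
$\tau$-tilting pair of $\TT$ are integer points of $V$. They span a closed
$n$-dimensional simplicial cone $C(\TT)$.

\begin{theorem}[\cite{AIR,DIJ,Yur,BST}]\label{thm:fan}
The cones $C(\TT)$ have disjoint interiors, and each facet of $C(\TT)$ is
shared with the cone of a neighbour of $\TT$. For $\eta$ in the interior of
$C(\TT)$,
\begin{align*}
\TT&=\{X:\eta(Y)\ge0\text{ for every quotient $Y$ of $X$}\},\\
\TT^\perp&=\{X:\eta(Y)\le0\text{ for every submodule $Y$ of $X$}\}.
\end{align*}
\end{theorem}

In particular, there are only countably many functorially finite classes.

\subsection{Polygons}
A \defn{polygon} is a finite interval whose Hasse diagram is a cycle. A
polygon move exchanges its two maximal chains.

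\begin{lemma}\label{lem:polygon}
Let $\TT$ be functorially finite, with distinct upper covers $\TT_1,\TT_2$. If
$[\TT,\TT_1\vee\TT_2]$ is finite, it is a polygon. Its elements are obtained
from $\TT$ by mutating alternately in two positions.
\end{lemma}

\begin{proof}
The support $\tau$-tilting pairs of $\TT,\TT_1,\TT_2$ have $n-2$ common
summands. By $\tau$-tilting reduction (\cite{Jas}, \cite[\S4]{DIRRT}), these
summands determine an interval $I\cong\tors A'$, where $A'$ has two simple
modules. The functorially finite elements of $I$ are the classes whose pairs
contain these summands.

Both neighbours of $\TT$ in $I$ lie above it, so $\TT$ is the minimum of $I$
by Theorem~\ref{thm:mutation}. The two atoms of $\tors A'$ are generated by
the simple modules, so their join is the maximum. Thus
$I=[\TT,\TT_1\vee\TT_2]$. If $I$ is finite, its Hasse diagram is connected and
$2$-regular.
\end{proof}

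The next lemma is the standard diamond argument, used for finite lattices
in~\cite{GM,HI}.

\begin{lemma}\label{lem:diamond}
Let $\GG$ be a set of covers between functorially finite classes. Suppose that
\begin{enumerate}
\item the upward paths in $\GG$ have bounded length, and
\item for distinct covers $\TT\lessdot\TT_1$ and $\TT\lessdot\TT_2$ in $\GG$,
the interval $[\TT,\TT_1\vee\TT_2]$ is finite and all its covers are in $\GG$.
\end{enumerate}
Then any two upward paths in $\GG$ that start at the same class and cannot be
prolonged are related by polygon moves.
\end{lemma}

\begin{proof}
Induct on the greatest length of a path from the starting class $\TT$. If the
two paths $\gamma_1,\gamma_2$ have the same first step, apply the induction
hypothesis. Otherwise, let $\sigma_1,\sigma_2$ be the sides of the polygon
spanned by their first steps. Let $\rho$ be a path in $\GG$ from the top of
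this polygon that cannot be prolonged. By induction, $\gamma_i$ is related to
$\sigma_i\rho$ for $i=1,2$. One more move relates $\sigma_1\rho$ to
$\sigma_2\rho$.
\end{proof}

In particular, any two maximal chains in a finite interval of functorially
finite classes are related by polygon moves.

\subsection{Quivers}\label{sec:quivers}
Let $\Delta$ be an acyclic quiver, let $H=\CC\Delta$, and let $\mathcal C$ be
the cluster category of $H$~\cite{BMRRT}.

\begin{theorem}[\cite{BMR,AIR,BY}]\label{thm:dictionary}
Let $Q$ be mutation equivalent to $\Delta$. There is a cluster-tilting object
$T\in\mathcal C$ such that the oriented exchange graph of $Q$ is isomorphic,
compatibly with mutation, to the Hasse diagram of the functorially finite
torsion classes of $A=\End_{\mathcal C}(T)$. If $Q$ is acyclic, one may take
$A=\CC Q$.
\end{theorem}

Depending on conventions, one must replace $Q$ by its opposite here. The
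hypotheses of our theorems are invariant under this replacement.

Alternating mutations at two vertices closes up only when they are joined by
at most one arrow, and the resulting cycle has length $4$ or $5$~\cite{FZ}.
The polygons of Lemma~\ref{lem:polygon} are therefore the squares and
pentagons of the introduction. It suffices from now on to work in $\tors A$.

\section{A Three-Term Recurrence}\label{sec:recurrence}

\subsection{Null weights}
For $\theta\in V$, a nonzero module $M$ is \defn{$\theta$-stable} if
$\theta(M)=0$ and $\theta(N)<0$ for every proper nonzero submodule $N$. Stable
modules are bricks.

\begin{definition}\label{def:null}
An element $\theta\in V$ is a \defn{null weight} for $A$ if
\begin{enumerate}
\item[(N1)] every open cone containing $\theta$ contains all but finitely many
$g$-vectors of indecomposable $\tau$-rigid pairs, and
\item[(N2)] there are uncountably many isomorphism classes of $\theta$-stable
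modules.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:null}
If $A$ has a null weight, then it has finitely many maximal green sequences,
and any two are related by polygon moves.
\end{theorem}

The proof occupies the rest of this section. Only countably many bricks label
covers between functorially finite classes. By (N2), we may therefore fix a
$\theta$-stable module $M$ that is not simple and is not such a label.

\subsection{The decomposition}
The functorially finite classes fall into three disjoint parts: those with
$M\in\TT^\perp$, those with $M\in\TT$, and
\[
\UU:=\{\TT\text{ functorially finite}:M\notin\TT\text{ and }M\notin\TT^\perp\}.
\]
The first two parts correspond to the two intervals of the trim recurrence. A
class belongs to $\UU$ exactly when $t_\TT M$ is a proper nonzero submodule.

\begin{lemma}\label{lem:cross}
Every maximal green sequence contains an element of $\UU$.
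\end{lemma}

\begin{proof}
Let $\TT$ be the last element of the sequence with $M\in\TT^\perp$, and let
$\TT'$ be the next one. If $M\in\TT'$, then $M$ is the label of
$\TT\lessdot\TT'$ by Theorem~\ref{thm:labels}, contrary to its choice. So
$\TT'\in\UU$.
\end{proof}

\subsection{Finiteness}
Call a functorially finite class $\Ss$ \defn{near} if $\Ss$ contains every
proper quotient of $M$ and $\Ss^\perp$ contains every proper submodule of $M$.

\begin{lemma}\label{lem:near}
All but finitely many functorially finite classes are near.
\end{lemma}

\begin{proof}
Consider the set of $\eta\in V$ with $\eta(N)<0<\eta(M/N)$ for every proper
nonzero submodule $N$ of $M$. Only finitely many dimension vectors occur, so
this is an open cone, and it contains $\theta$. By (N1), only finitely many
cones $C(\Ss)$ have all their generators outside it. Every other $C(\Ss)$ has
an interior point in it, and then $\Ss$ is near by Theorem~\ref{thm:fan}.
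\end{proof}

\begin{proposition}\label{prop:finite}
Only finitely many torsion classes are comparable to an element of $\UU$, and
all of them are functorially finite. In particular, $\UU$ is finite, and so
are $[\hat0,\TT]$ and $[\TT,\hat1]$ for each $\TT\in\UU$.
\end{proposition}

\begin{proof}
Let $\TT\in\UU$ and $N=t_\TT M$. We show that no near class $\Ss$ is
comparable to $\TT$.

\medskip
\emph{Case I: $\Ss\le\TT$.} The proper quotient $M/N$ lies in
$\Ss\subseteq\TT$. It also lies in $\TT^\perp$ and is nonzero, a
contradiction.

\medskip
\emph{Case II: $\Ss\ge\TT$.} The proper submodule $N$ lies in
$\Ss^\perp\subseteq\TT^\perp$. It also lies in $\TT$ and is nonzero, a
contradiction.

\medskip
By Lemma~\ref{lem:near}, the functorially finite classes comparable to
elements of $\UU$ form a finite set. Now let $\Ss<\TT$ be any torsion class.
Theorem~\ref{thm:mutation} lets us descend from $\TT$ through functorially
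finite classes containing $\Ss$ for as long as we have not reached $\Ss$. The
descent is finite, so it ends at $\Ss$, which is therefore functorially
finite. The case $\Ss>\TT$ is dual.
\end{proof}

\subsection{Connectedness}
Define an open subset of $V$ by
\[
\Omega:=\left\{\eta\in V:\
\begin{array}{l}
\eta(N)>0\text{ for some submodule $N$ of $M$, and}\\
\eta(J)<0\text{ for some quotient $J$ of $M$}
\end{array}\right\}.
\]
By Theorem~\ref{thm:fan}, the interior of $C(\TT)$ lies in $\Omega$ when
$\TT\in\UU$, and misses $\Omega$ otherwise. Since $\Omega$ is open,
\begin{equation}\label{eq:meet}
\TT\in\UU\quad\Longleftrightarrow\quad C(\TT)\cap\Omega\ne\emptyset.
\end{equation}

\begin{lemma}\label{lem:star}
The set $\Omega$ is star-shaped about $-\theta$.
\end{lemma}

\begin{proof}
Since $M$ is stable and not simple, it has a submodule on which $\theta$ is
negative and a quotient on which $\theta$ is positive. So $-\theta\in\Omega$.
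Let $\eta\in\Omega$, with witnesses $N$ and $J$. Stability gives
$\theta(N)\le0\le\theta(J)$. Hence $N$ and $J$ are also witnesses for
$a\eta-(1-a)\theta$ whenever $0<a\le1$.
\end{proof}

\begin{proposition}\label{prop:connected}
Any two elements of $\UU$ are joined by a path in the Hasse diagram that stays
in $\UU$.
\end{proposition}

\begin{proof}
Remove from $\Omega$ the linear spans of the codimension-two faces of the
cones $C(\TT)$ with $\TT\in\UU$, and call the result $\Omega^\circ$. There are
finitely many such faces by Proposition~\ref{prop:finite}. As $\Omega$ is open
and connected, $\Omega^\circ$ is connected and dense in $\Omega$.

Let $\UU'$ be a connected component of $\UU$, and put
\[
K=\Omega^\circ\cap\bigcup_{\TT\in\UU'}C(\TT).
\]
This set is nonempty and closed in $\Omega^\circ$. We claim that it is open.
A point $\eta\in K$ lies in the interior of some $C(\TT)$ with $\TT\in\UU'$,
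or in the relative interior of one of its facets. In the second case the facet
is shared with $C(\TT')$ for a neighbour $\TT'$. Then $\TT'\in\UU$
by~\eqref{eq:meet}, so $\TT'\in\UU'$. The union $C(\TT)\cup C(\TT')$ is a
neighbourhood of $\eta$, which proves the claim.

Thus $K=\Omega^\circ$, and the cones of $\UU'$ cover $\Omega$. The interior of
the cone of any element of $\UU$ lies in $\Omega$. Distinct cones have
disjoint interiors, so $\UU'=\UU$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
By Lemma~\ref{lem:cross}, every element of a maximal green sequence is
comparable to an element of $\UU$. Proposition~\ref{prop:finite} now shows
that there are finitely many sequences.

Fix $\TT\in\UU$. The intervals $[\hat0,\TT]$ and $[\TT,\hat1]$ are finite, so
some maximal green sequence passes through $\TT$. Applying
Lemma~\ref{lem:diamond} to each interval, we see that all sequences through
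$\TT$ are related by polygon moves. Write $e(\TT)$ for their equivalence
class.

Suppose that $\TT\lessdot\TT'$ both lie in $\UU$. A maximal chain of
$[\hat0,\TT]$ followed by a maximal chain of $[\TT',\hat1]$ is a maximal green
sequence through both, so $e(\TT)=e(\TT')$. By
Proposition~\ref{prop:connected}, $e$ is constant on $\UU$. By
Lemma~\ref{lem:cross}, every maximal green sequence belongs to this one class.
\end{proof}

\section{Green Sequences in Affine Type}\label{sec:affine}

We now construct a null weight for each cluster-tilted algebra of affine type.
We use the standard structure of modules over a Euclidean quiver~\cite{Rin}
and classical tilting theory~\cite[Chapter VI]{ASS}.

\subsection{The weight}
In the notation of Section~\ref{sec:quivers}, let $\Delta$ be Euclidean and
let $A=\End_{\mathcal C}(T)$, with $T=T_1\oplus\dots\oplus T_n$. Write $\chi$
for the Euler form of $H$ and $\delta$ for its null root.

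Applying a power of the autoequivalence $\tau^{-1}$ does not change $A$. We
may therefore assume that each $T_i$ is a preprojective or regular $H$-module.
Then $T$ is a tilting $H$-module~\cite{BMRRT}, and its regular summands lie in
nonhomogeneous tubes. The algebra $A$ surjects onto the tilted algebra
$A_0=\End_H(T)$, with nilpotent kernel. We regard $A_0$-modules as
$A$-modules, which changes neither their submodules nor their dimension
vectors.

The modules generated by $T$ form the class
\[
\Fac T=\{Y\in\mod H:\Ext^1_H(T,Y)=0\}.
\]
The formula $\Ext^1_H(T,Y)\cong D\Hom_H(Y,\tau T)$ shows that $\Fac T$
contains all preinjective modules and all homogeneous tubes. The functor
$F=\Hom_H(T,-)$ is an equivalence from $\Fac T$ onto a subcategory of
$\mod A_0$ closed under submodules.

The classes $[T_i]$ form a basis of $K_0(\mod H)$. Identify
$K_0(\mod H)\otimes\mathbb R$ with $V$ by sending $[T_i]$ to the $i$th
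coordinate function. For $Y\in\Fac T$, the $i$th coordinate of $FY$ is
$\dim\Hom_H(T_i,Y)=\chi(T_i,Y)$. Hence
\begin{equation}\label{eq:euler}
\alpha(FY)=\chi(\alpha,Y)\qquad\text{for }\alpha\in K_0(\mod H).
\end{equation}
Let $\theta\in V$ be the element corresponding to $\delta$.

\subsection{Stable modules}

\begin{proposition}\label{prop:N2}
Let $R$ be a simple regular module in a homogeneous tube. Then $FR$ is
$\theta$-stable. Consequently, $\theta$ satisfies \emph{(N2)}.
\end{proposition}

\begin{proof}
The dimension vector of $R$ is $\delta$, so $\theta(FR)=\chi(\delta,\delta)=0$.
A proper nonzero submodule of $FR$ has the form $FY$ with $Y\in\Fac T$. Its
inclusion is induced by a map $f:Y\to R$ that is nonzero on each
indecomposable summand $Y'$ of $Y$. So each $Y'$ is preprojective or lies in
the tube of $R$.

Suppose that $Y'$ lies in this tube. Then $Y'\to R$ is surjective, and its
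kernel is zero or lies in the tube. In either case the kernel is in $\Fac T$,
so $FY'\to FR$ is surjective. This is impossible, since $FY$ is a proper
submodule.

Thus $Y$ is preprojective, and $\Hom_H(R,Y)=0$. Using~\eqref{eq:euler} and
$\tau R\cong R$, we obtain
\[
\theta(FY)=\chi(R,Y)=-\dim\Ext^1_H(R,Y)=-\dim\Hom_H(Y,R)<0.
\]
Finally, there are uncountably many homogeneous tubes, and $F$ takes
nonisomorphic modules of $\Fac T$ to nonisomorphic modules.
\end{proof}

\subsection{The limit of the $g$-vectors}
Each $X\in\mathcal C$ fits into a triangle $T^1\to T^0\to X\to T^1[1]$ with
$T^0,T^1\in\add T$. Its \defn{index} is $\ind_TX=[T^0]-[T^1]$. We use two
known facts.
\begin{itemize}
\item The $g$-vectors of the indecomposable $\tau$-rigid pairs of $A$ are the
indices $\ind_TX$ of the indecomposable rigid objects of
$\mathcal C$~\cite[\S\S4--5]{AIR}.
\item Under a mutation of $T$, the indices of all rigid objects are
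transformed by a single continuous map, which is linear on each side of a
coordinate hyperplane~\cite{DK}.
\end{itemize}

\begin{proposition}\label{prop:N1}
The weight $\theta$ satisfies \emph{(N1)}.
\end{proposition}

\begin{proof}
Any two cluster-tilting objects of $\mathcal C$ are related by
mutations~\cite{BMRRT}. So there is a continuous, positively homogeneous map
$\varphi$ with $\ind_TX=\varphi(\ind_HX)$ for every rigid $X$.

All but finitely many indecomposable rigid objects are $H$-modules. Enumerate
these modules as $X_1,X_2,\dots$, and write $|\cdot|$ for total dimension. A
projective resolution shows that $\ind_HX_m=[X_m]$. These classes are distinct
positive real roots, and the real roots fall into finitely many cosets of
$\mathbb Z\delta$. Therefore $[X_m]/|X_m|\to\delta/|\delta|$, and
\[
\frac{\ind_TX_m}{|X_m|}
=\varphi\left(\frac{[X_m]}{|X_m|}\right)
\longrightarrow\frac{\varphi(\delta)}{|\delta|}.
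\]

We compute the limit along the subsequence of preinjective modules. Such a
module $X$ lies in $\Fac T$, so there is an exact sequence
$0\to T^1\to T^0\to X\to0$ with $T^0,T^1\in\add T$. It induces a triangle in
$\mathcal C$, whence $\ind_TX=[X]$. Thus $\varphi(\delta)=\theta$. The
rescaled $g$-vectors converge to a positive multiple of $\theta$, which gives
(N1).
\end{proof}

\subsection{Slow motion}

\begin{restatedA}
\emph{The maximal green sequences of any quiver of affine type can be deformed
in slow motion. In particular, such a quiver has no gaps.}
\end{restatedA}

\begin{proof}
Let $A$ be the algebra given by Theorem~\ref{thm:dictionary}. It has a null
weight by Propositions~\ref{prop:N2} and~\ref{prop:N1}, so
Theorem~\ref{thm:null} applies. Each polygon move crosses a square or a
pentagon, and so changes the length by at most one.
\end{proof}

\section{Green Sequences and Multiple Arrows}\label{sec:wild}

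In this section $Q$ is acyclic and $A=\CC Q$. Modules are representations of
$Q$. We write $j\Rightarrow i$ when there are at least two arrows from $j$ to
$i$. The \defn{support} of a class of modules is the set of vertices at which
one of them is nonzero.

\subsection{Legal covers}

\begin{definition}
A cover $\TT\lessdot\TT'$ is \defn{legal} if there is no multiple arrow
$j\Rightarrow i$ with $j\in\supp\TT'$ and $i\in\supp\TT^\perp$.
\end{definition}

We show that an illegal cover forces infinitely many labels.

\begin{lemma}\label{lem:forced}
Suppose that a maximal green sequence passes through $\Ss$. Let
$E\in\Ss^\perp$ be a nonzero module whose proper quotients all lie in $\Ss$.
Then $E$ is a label of the sequence.
\end{lemma}

\begin{proof}
Let $\TT$ be the last element with $E\in\TT^\perp$, and let $\TT'$ be the next
one, so that $\Ss\le\TT\lessdot\TT'$. The quotient $E/t_{\TT'}E$ is proper. It
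therefore lies in both $\TT'$ and $(\TT')^\perp$, and is zero. So
$E\in\TT'\cap\TT^\perp$, and $E$ surjects onto the label $B$ of this cover. As
$B\notin\Ss$, we have $E\cong B$.
\end{proof}

The next proposition is closely related to the Target before Source theorem
of~\cite{BHIT}. We give a direct proof of the form that we need.

\begin{proposition}\label{prop:legal}
Every cover in a maximal green sequence is legal.
\end{proposition}

\begin{proof}
Suppose not. Let $\TT\lessdot\TT'$ be the first illegal cover, with label $B$
and witness $j\Rightarrow i$. Then $j\notin\supp\TT$, because either
$\TT=\hat0$ or the preceding cover is legal. Hence $B_j\ne0$. Every proper
quotient of $B$ lies in $\TT$, so every nonzero submodule of $B$ contains
$B_j$. It follows that $B_j$ is one-dimensional and is the socle of $B$. In
particular, $B$ is supported on vertices from which there is a path to $j$.

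Choose $D\in\TT^\perp$ of minimal dimension with $D_i\ne0$. Its proper
submodules lie in $\TT^\perp$ and so vanish at $i$. Thus any nonzero vector of
$D_i$ generates $D$. Since $Q$ is acyclic, $D_i$ is one-dimensional, and the
supports of $B$ and $D$ are disjoint. Every nonzero quotient of $D$ is nonzero
at $i$. By minimality, no nonzero proper quotient of $D$ lies in $\TT^\perp$.
Hence all proper quotients of $D$ lie in $\TT$.

For $\lambda\in\CC$, define an extension
\[
0\to D\to E_\lambda\to B\to0
\]
by letting two of the arrows from $j$ to $i$ act by the scalars $1$ and
$\lambda$. All other arrows between the two supports act by zero. The
restrictions to $\{i,j\}$ show that the $E_\lambda$ are pairwise
nonisomorphic.

A submodule of $E_\lambda$ not contained in $D$ contains $B_j$, and therefore
contains $D$. So each proper quotient of $E_\lambda$ is a quotient of $B$, or
an extension of $B$ by a proper quotient of $D$. In either case it lies in
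$\TT'$. Moreover, every nonzero submodule of $E_\lambda$ meets $D$, so
$\Hom(B,E_\lambda)=0$. Since $B$ and $D$ lie in $\TT^\perp$, so does
$E_\lambda$. Together these give $E_\lambda\in(\TT')^\perp$.

By Lemma~\ref{lem:forced}, every $E_\lambda$ is a label of the sequence. This
contradicts its finiteness.
\end{proof}

\subsection{Slow motion}

\begin{restatedB}
\emph{Let $Q$ be an acyclic quiver with no full subquiver of type
$\widetilde A_m$ $(m\ge2)$, $\widetilde D_m$, or $\widetilde E_m$. Then its
maximal green sequences can be deformed in slow motion. In particular, $Q$ has
no gaps.}
\end{restatedB}

\begin{proof}
A connected simple graph that is not a Dynkin diagram has an induced Euclidean
subgraph. Indeed, a shortest cycle is induced, and a non-Dynkin tree has a
Euclidean subtree. So every full subquiver of $Q$ without multiple arrows is a
disjoint union of Dynkin quivers. By Gabriel's theorem, the set $\mathcal B$
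of bricks supported on such subquivers is finite.

Let $\GG$ be the set of legal covers between functorially finite classes. We
check the hypotheses of Lemma~\ref{lem:diamond}. The label of a legal cover
$\TT\lessdot\TT'$ lies in $\TT'\cap\TT^\perp$, and hence in $\mathcal B$.
Labels along a chain are distinct, so paths in $\GG$ have length at most
$|\mathcal B|$.

Now let $\TT\lessdot\TT_1$ and $\TT\lessdot\TT_2$ be distinct covers in $\GG$,
and put $\Ss=\TT_1\vee\TT_2$. The modules supported on a given set of vertices
form a torsion class, so $\supp\Ss=\supp\TT_1\cup\supp\TT_2$. There is
therefore no multiple arrow from $\supp\Ss$ to $\supp\TT^\perp$. It follows
that every cover in $[\TT,\Ss]$ is legal, and that every brick in
$\Ss\cap\TT^\perp$ belongs to $\mathcal B$. The interval is finite by
Theorem~\ref{thm:labels}, and its elements are functorially finite by
Theorem~\ref{thm:mutation}.

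By Proposition~\ref{prop:legal}, every maximal green sequence is a path in
$\GG$ from $\hat0$ that cannot be prolonged. Lemma~\ref{lem:diamond} completes
the proof.
\end{proof}

\section{History and Examples}\label{sec:examples}

\subsection{History}
Keller introduced maximal green sequences in connection with quantum
dilogarithm identities; see his survey~\cite{Kel}. Br\"ustle, Dupont, and
P\'erotin based the No Gap Conjecture on computed examples~\cite{BDP}. Garver
and McConville brought polygonal lattices to bear on it~\cite{GM}, and Hermes
and Igusa extended their method to tame hereditary algebras~\cite{HI}. The
deformation theorem of~\cite{HI} also covers valued quivers, which we do not
consider. Kase and Nakashima later studied the lengths for tame path
algebras~\cite{KN}, and Gorsky and Williams used polygon moves to order
equivalence classes of sequences~\cite{GW}.

A quiver of affine type has a maximal green sequence, as a special case
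of~\cite{Mil}. That it has only finitely many is a theorem of Br\"ustle,
Hermes, Igusa, and Todorov~\cite{BHIT}, which Theorem~\ref{thm:null} recovers.

\subsection{Quantum dilogarithms}
Two maximal green sequences of a quiver give an identity between two products
of quantum dilogarithms. Such identities need not follow from the pentagon
identity, although they do for Euclidean quivers~\cite[\S3.1]{Kel}. A square
corresponds to commuting two factors, and a pentagon to one application of the
pentagon identity. We obtain the following extension.

\begin{corollary}
For the quivers of Theorems~\ref{thm:affine} and~\ref{thm:wild}, the identity
given by any two maximal green sequences follows from commutation relations
and the pentagon identity.
\end{corollary}

\subsection{Paths with multiple arrows}
Start with $1\to2\to\dots\to n$, and add any multiple arrows $j\Rightarrow i$
with $j+1<i$. A full subquiver without multiple arrows is a union of paths, so
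Theorem~\ref{thm:wild} applies. The smallest wild example has $n=3$ and
$1\Rightarrow3$. Writing labels by their supports, its maximal green sequences
are
\[
(3,\,2,\,1),\qquad(3,\,1,\,12,\,2),\qquad(2,\,23,\,3,\,1).
\]
Each of the last two differs from the first by a pentagon.

\subsection{Other endpoints}
Theorem~\ref{thm:affine} does not extend to green paths between two arbitrary
classes. Let $Q$ have sources $u,v$ and sinks $a,b$, with one arrow from each
source to each sink. It is Euclidean of type $\widetilde A_3$. Take $M$ to be
a general representation with dimension vector $(1,1,1,1)$, and let
$\TT_0=\add(S_u\oplus S_v)$.

Suppose that $\TT\in\UU$ and $\TT\ge\TT_0$. Every proper quotient of $M$ other
than $M/S_a$ and $M/S_b$ lies in $\TT_0$. So $t_\TT M$ is $S_a$ or $S_b$; call
this the \defn{type} of $\TT$. Comparable classes have the same type. Every
finite chain of covers from $\TT_0$ to $\hat1$ meets $\UU$, and thus has a
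well-defined type. Both types occur, by Proposition~\ref{prop:finite} applied
to the class of modules vanishing at $b$ and to the class of modules vanishing
at $a$.

A move across a polygon $[\Ss,\Ss']$ cannot change the type. Otherwise the two
chains would share no element of $\UU$, forcing $M\in\Ss'\cap\Ss^\perp$. By
Theorem~\ref{thm:fan}, the same would hold for every general representation of
this dimension vector. These form an infinite family with no nonzero maps
between distinct members. Adjoining them to $\Ss$ one at a time would give
infinitely many classes in $[\Ss,\Ss']$.

So $\UU$ is connected, while $\UU\cap[\TT_0,\hat1]$ is not. A deformation
between maximal green sequences of the two types must leave $\TT_0$.

\end{document}
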